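# A short proof of the stability of semilinear Dirichlet problems under convergence of Lévy symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak, Rozkosz and Słomiński proved that solutions of $-Lu=f(\cdot,u)$ in $D$, $u=g$ outside $D$, are stable under pointwise convergence of the symbols of the Lévy operators $L$. The nonlinearity is monotone and may have arbitrary growth. Their proof rests on a stability theory for backward stochastic differential equations with varying filtrations and terminal times. We prove the full theorem by comparing the solutions with solutions of linear problems with bounded continuous data. Only textbook results are quoted. The argument also gives their $L^p$ theorem, and shows that on $C^0$ domains it needs no absolute continuity assumption.

## 1. Introduction

### Setting

Let $D\subset\mathbb R^d$ be bounded and open, and let $m$ be Lebesgue measure. Let $Z$ be a Lévy process with generator $L$ and symbol $\psi$, so that $\mathbb E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$. We write $\mathbb P_x,\mathbb E_x$ when considering $X=x+Z$, and put
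$$\tau=\inf\{t>0:X_t\notin D\},\qquad \bar\tau=\inf\{t>0:X_t\notin \bar D\},$$
$$\Gamma=\{x\in D:\mathbb P_x(\tau=\bar\tau)=1\}.$$
The Poisson and Green operators are
$$P\varphi(x)=\mathbb E_x\varphi(X_\tau),\qquad Gh(x)=\mathbb E_x\int_0^\tau h(X_t)\,dt,\qquad x\in D,$$
and $G(x,B)=G1_B(x)$.

Following [KRS], a real Borel function $u$ is a *solution* of
$$-Lu=f(\cdot,u)\ \text{ in }D,\qquad u=g\ \text{ in }D^c,$$
with *exceptional set* $N$, if $u=g$ on $D^c\setminus N$ and
$$P|g|+G|f(\cdot,u)|<\infty,\qquad u=Pg+Gf(\cdot,u)\qquad\text{on }D\setminus N. \tag{1}$$
Here $N$ is $m$-inessential: it is nearly Borel, and $X$ almost surely avoids it when started at $m$-almost any point, or at any point outside $N$. We use only two consequences of this:
$$m(N)=\int\mathbb P_x(X_1\in N)\,dx=0,\qquad G(x,N)=0\quad\text{for }x\in D\setminus N. \tag{2}$$

Let $L^n$ be Lévy operators with symbols $\psi_n$, processes $Z^n$, and Poisson and Green operators $P_n,G_n$. As in [KRS], all the Lévy operators are nonzero.

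**Standing assumptions.**

- $\psi_n(\xi)\to\psi(\xi)$ for every $\xi\in\mathbb R^d$.
- $g\in C(\mathbb R^d)$, and $f:D\times\mathbb R\to\mathbb R$ is Borel and nonincreasing in its second variable.
- $u$ and $u_n$ are solutions with data $f,g$ for $L$ and $L^n$, with exceptional sets $N$ and $N_n$.

### Results

**Theorem 1 (main theorem).** *Let $f\in C(\bar D\times\mathbb R)$. Let $x\in\Gamma\setminus N$, $x_n\in D\setminus N_n$ and $x_n\to x$. If*
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}P_n\big(|g|1_{\{|g|>\ell\}}\big)(x_n)=0, \tag{3}$$
*then $u_n(x_n)\to u(x)$.*

The case $x_n=x$ contains the main theorem of Klimsiak, Rozkosz and Słomiński [KRS, Theorem 5.1]. They assume that $D\setminus N\subset\Gamma$ and that $\sup_nP_n[\Phi(|g|)](x)<\infty$ for a convex $\Phi\ge0$ with $\Phi(r)/r\to\infty$. The latter condition implies (3).

The set $D$ is *of class $C^0$* if near each boundary point, in suitable orthonormal coordinates, it is the region strictly below the graph of a continuous function. Condition (ACP) says that the resolvent measures $\int_0^\infty e^{-\alpha t}\,\mathbb P_x(X_t\in\cdot)\,dt$, $\alpha>0$, of the limiting process are absolutely continuous.

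**Theorem 2.** *If $D$ is of class $C^0$, then $m(D\setminus\Gamma)=0$. If (ACP) also holds, then $\Gamma=D$.*

**Corollary 3.** *Let $D$ be of class $C^0$, let $f\in C(\bar D\times\mathbb R)$, and let $g$ be bounded. Then $u_n\to u$ almost everywhere in $D$. If (ACP) holds and the exceptional sets are empty, then $u_n\to u$ locally uniformly in $D$.*

**Theorem 4.** *Let $1\le p<\infty$ and $m(D\setminus\Gamma)=0$. Suppose that $f-f(\cdot,0)\in C(\bar D\times\mathbb R)$, $f(\cdot,0)\in L^p(D)$, $P(|g|^p)\in L^1(D)$, and*
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\int_DP_n\big(|g|^p1_{\{|g|>\ell\}}\big)\,dm=0. \tag{4}$$
*Then $u_n\to u$ in $L^p(D)$.*

Theorem 4 contains [KRS, Theorem 5.4], where (4) is again ensured by a superlinear moment bound. The second assertion of Theorem 2 is [KRS, Proposition 6.3]. Pointwise convergence under (ACP) in Corollary 3 is [KRS, Corollary 5.3].

### The previous proof, and what is new

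To my knowledge, the only previous proof of the main theorem is that of [KRS]. It represents the solutions by backward stochastic differential equations (BSDEs) and proves a stability theorem for BSDEs with varying terminal times [KRS, Theorem 2.8]. That theorem is reduced to the fixed-horizon theorem of Rozkosz and Słomiński [RS, Theorem 2.6]. The proof of the latter uses weak convergence of filtrations [CMS], existence theory for monotone BSDEs, Picard iteration, Lipschitz approximation and truncation.

The main contribution of this note is to replace that whole chain by the two short arguments of Section 3. We majorize the function $f(\cdot,u)$ by an increasing limit of bounded continuous functions. We then solve the *linear* problems for $L^n$ with these right-hand sides and compare the results with $u_n$.

Approximating from one side makes the growth of $f$ irrelevant. An upper bound for $u_n-v$ involves only an upper bound for $f(\cdot,v)$, and monotonicity supplies this whenever $v$ is bounded below. No auxiliary nonlinear problem is solved, and no stochastic calculus is used.

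The proof also gives three improvements.

1. Theorem 1 allows moving points, which yields locally uniform convergence in Corollary 3.
2. The condition $\tau=\bar\tau$ is needed only for the starting point under consideration.
3. By Theorems 2 and 4, (ACP) can be deleted from the $L^p$ result [KRS, Corollary 5.5].

Several ingredients have precedents. Continuity of exit times and positions is studied in [BS], [HSW], [ABGLW, Appendix A] and [KRS, Section 8], and the use of quasi-left-continuity for it is standard. Lemma 6 is a form of Kato's inequality; compare [KRS, Proposition 2.4]. Comparison with test functions adapted to the approximating operators is in the spirit of Evans [E]. Translating a graph domain and then using (ACP) occurs in [KRS, Lemma 6.2]. No result of these papers is used below.

### Quoted facts

Besides basic measure theory and weak convergence, the Markov property and optional stopping, we use three textbook facts. The first is also the starting point of [KRS]. Filtrations are the usual augmented ones.

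**(F1) Convergence of Lévy processes.** Since $\psi_n\to\psi$, we have $Z^n\to Z$ in law in the Skorokhod space [JS, Corollary VII.3.6]. By Skorokhod's representation theorem [Bi, Theorem 6.7], we may take the convergence to be almost sure. This means that, for almost every sample point, there are increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ such that $\lambda_n\to\mathrm{id}$ uniformly and $Z^n\circ\lambda_n\to Z$ locally uniformly [JS, Theorem VI.1.14].

**(F2) Quasi-left-continuity** [Be, Chapter I, Proposition 7]. If stopping times $\sigma_k$ increase to $\sigma<\infty$, then $X_{\sigma_k}\to X_\sigma$ almost surely.

**(F3) The Vitali–Carathéodory theorem** [Ru, Theorem 2.25]. Let $\mu$ be a finite Borel measure on $D$, let $h:D\to\mathbb R$ be $\mu$-integrable, and let $\varepsilon>0$. Then there is a lower semicontinuous $H\ge h$, bounded below, with $\int H\,d\mu\le\int h\,d\mu+\varepsilon$. Such an $H$ is the increasing limit of the bounded continuous functions $h_k(y)=k\wedge\inf_{z\in D}(H(z)+k|y-z|)$.

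## 2. The linear problem

We begin with three observations about exit times.

**A uniform bound.** Let $\delta=\operatorname{diam}D$ and $T=\inf\{t>0:|Z_t|>\delta\}$, and define $T_n$ from $Z^n$ in the same way. Then $\tau\le T$ for every starting point in $D$, and likewise for $Z^n$.

Since $\psi\not\equiv0$, there are a unit vector $\eta$ and $c>0$ with $\mathbb P(\eta\cdot Z_1>c)>0$. For an integer $j>2\delta/c$, independence of increments gives $\mathbb P(|Z_j|\le2\delta)<\theta$ for some $\theta<1$. By weak convergence, the same inequality holds for $Z^n_j$ when $n$ is large; we discard the remaining $n$. On $\{T>kj\}$, the first $k$ increments of $Z$ over intervals of length $j$ all have norm at most $2\delta$. Hence $\mathbb P(T>kj)\le\theta^k$, and likewise for $T_n$. Thus, for a constant $C$,
$$\mathbb E(T+T^2)\le C,\qquad \sup_n\mathbb E(T_n+T_n^2)\le C. \tag{5}$$
In particular, $G1\le C$ and $G_n1\le C$.

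**Approximation from inside.** Let $x\in D$ and $\sigma_k=\inf\{t\ge0:\operatorname{dist}(X_t,D^c)<1/k\}$. These times increase to some $\sigma\le\tau$. By (F2), $X_\sigma=\lim X_{\sigma_k}\in D^c$, so $\sigma=\tau$. Thus
$$\sigma_k\uparrow\tau\quad\text{and}\quad X_{\sigma_k}\to X_\tau\qquad\mathbb P_x\text{-a.s.} \tag{6}$$
The times $\sigma_k$ and $\bar\tau$ are infima over rational times, so they are jointly measurable in the starting point and the path. By (6), $P$ and $G$ are therefore Borel kernels and $\Gamma$ is a Borel set.

**A characterization of $\Gamma$.** Put $b(y)=\mathbb P_y(\tau<\bar\tau)$. The Markov property gives
$$Gb(x)=\int_0^\infty\mathbb P_x(t<\tau<\bar\tau)\,dt=\mathbb E_x[\tau;\ \tau<\bar\tau].$$
Since $\tau>0$ almost surely, it follows that for $x\in D$,
$$x\in\Gamma\iff G(x,D\setminus\Gamma)=0. \tag{7}$$

For Borel functions on $D$, write $h_n\rightsquigarrow h$ if the functions $h_n,h$ are uniformly bounded and
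$$h_n(y_n)\to h(y)\quad\text{whenever }y_n\in D\text{ and }y_n\to y\in\Gamma.$$

**Lemma 5.** *If $\varphi\in C_b(\mathbb R^d)$, then $P_n\varphi\rightsquigarrow P\varphi$. If $h_n\rightsquigarrow h$, then $G_nh_n\rightsquigarrow Gh$.*

*Proof.* Uniform boundedness follows from (5). Let $D\ni x_n\to x\in\Gamma$. Using (F1), put $X=x+Z$, $X^n=x_n+Z^n$ and $W^n=X^n\circ\lambda_n$. Let $\tau_n$ and $s_n=\lambda_n^{-1}(\tau_n)$ be the exit times of $X^n$ and $W^n$ from $D$. Fix a sample point at which (6) holds, $\tau=\bar\tau<\infty$, and $W^n\to X$ locally uniformly.

Before time $\sigma_k$, the path $X$ stays at distance at least $1/k$ from $D^c$. Hence, for each $k$, we have $s_n\ge\sigma_k$ for large $n$. If $X_t\notin\bar D$, then $s_n\le t$ for large $n$. Therefore
$$\tau\le\liminf s_n\le\limsup s_n\le\bar\tau=\tau.$$

Next, $X_{s_n}\to X_\tau$. Indeed, if $\sigma_k=\tau$ for some $k$, then $s_n\ge\tau$ for large $n$, and right-continuity applies. Otherwise $X_{\tau-}=\lim X_{\sigma_k}=X_\tau$, so $X$ is continuous at $\tau$. We conclude that, almost surely,
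$$\tau_n\to\tau,\qquad X^n_{\tau_n}=W^n_{s_n}\to X_\tau.$$
The first assertion follows by bounded convergence.

At every continuity point $t$ of $X$ we have $X^n_t\to X_t$. By (7), almost surely $X_t\in\Gamma$ for almost every $t<\tau$. Hence
$$\int_0^{\tau_n}h_n(X^n_t)\,dt\to\int_0^\tau h(X_t)\,dt\quad\text{a.s.}$$
These variables are bounded in $L^2$ by (5), so their expectations converge. ∎

## 3. The nonlinear problem

The next lemma applies equally to $L$ and to each $L^n$.

**Lemma 6 (comparison).** *Let $\varphi$ and $h$ be bounded Borel functions, and let $v=P\varphi+Gh$. Then*
$$u\le v+P\big[(g-\varphi)^+\big]+G\big[(f(\cdot,v)-h)^+\big]\qquad\text{on }D\setminus N.$$

*Proof.* Fix $x\in D\setminus N$ and put
$$\zeta=(g-\varphi)(X_\tau),\qquad A_t=\int_0^{t\wedge\tau}\big(f(\cdot,u)-h\big)(X_s)\,ds.$$
The variable $\zeta+A_\tau$ is integrable, with mean $u(x)-v(x)$. Let $M$ be a right-continuous version of the martingale $\mathbb E_x[\zeta+A_\tau\mid\mathcal F_t]$, and let $Y=M-A$. Then $Y_\tau=\zeta$.

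By (1) and the Markov property, for each fixed $t$ we have $Y_t=(u-v)(X_t)$ almost surely on $\{t<\tau,\ X_t\notin N\}$. By (2) and Fubini's theorem, almost surely this equality holds for almost every $t<\tau$.

Let $S=\tau\wedge\inf\{t\ge0:Y_t<0\}$. By right-continuity, $Y_S\le\zeta^+$. For almost every $t<S$ we have $u(X_t)\ge v(X_t)$, and hence $f(X_t,u(X_t))\le f(X_t,v(X_t))$. Optional stopping now gives
$$u(x)-v(x)=\mathbb E_x[Y_S+A_S]\le\mathbb E_x\zeta^++\mathbb E_x\int_0^\tau\big(f(\cdot,v)-h\big)^+(X_t)\,dt.\qquad∎$$

Theorems 1 and 4 both follow from the next estimate. For Theorem 1, only the case $F=f$, $a=0$ is needed.

**Proposition 7.** *Let $\gamma\in C_b(\mathbb R^d)$, and let $F\in C(\bar D\times\mathbb R)$ be nonincreasing in its second variable. Suppose that $|f(y,r)-F(y,r)|\le a(y)$ on $D\times\mathbb R$, where $a:D\to[0,\infty)$ is Borel. Put*
$$e=P|g-\gamma|+Ga,\qquad e_n=P_n|g-\gamma|+G_na.$$
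*If $x\in\Gamma\setminus N$, $x_n\in D\setminus N_n$ and $x_n\to x$, then*
$$|u_n(x_n)-u(x)|\le e_n(x_n)+e(x)+o(1).$$

*Proof.* We may assume that $e(x)<\infty$. It suffices to bound $u_n(x_n)-u(x)$ from above. The other bound follows by changing the signs of $u,u_n,g,\gamma$ and replacing $f,F$ by $-f(y,-r),-F(y,-r)$.

*Step 1: approximate supersolutions.* Fix $\varepsilon>0$. Apply (F3) to the measure $G(x,\cdot)$ and the function $f(\cdot,u)+a$. We obtain an increasing sequence $h_k\in C_b(D)$ with
$$\lim_kh_k\ge f(\cdot,u)+a\ \text{ on }D,\qquad Gh_k(x)\le Gf(\cdot,u)(x)+Ga(x)+\varepsilon.$$
Put
$$g_k=\gamma\vee(g\wedge k),\qquad v^k=Pg_k+Gh_k,\qquad r^k=\big(F(\cdot,v^k)-h_k\big)^+.$$
Each of these functions is bounded. Since $g_k\le g+|g-\gamma|$, we have
$$v^k(x)\le u(x)+e(x)+\varepsilon. \tag{8}$$

The sequence $v^k$ increases, so $r^k$ decreases. By monotone convergence and (1), $\lim_kv^k\ge u$ on $D\setminus N$, where the limit may be $+\infty$. Since $F$ is continuous and nonincreasing, on $D\setminus N$ we get
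$$\lim_kF(\cdot,v^k)\le F(\cdot,u)\le f(\cdot,u)+a\le\lim_kh_k.$$
Thus $r^k\downarrow0$ on $D\setminus N$. By (2) and bounded convergence,
$$Gr^k(x)\to0\qquad\text{as }k\to\infty. \tag{9}$$

*Step 2: transfer to $L^n$.* Fix $k$ and put
$$v_n^k=P_ng_k+G_nh_k,\qquad r_n^k=\big(F(\cdot,v_n^k)-h_k\big)^+.$$
Lemma 5 gives $v^k_n\rightsquigarrow v^k$ as $n\to\infty$. As $F$ is continuous on $\bar D\times\mathbb R$, it follows that $r^k_n\rightsquigarrow r^k$. A second application of Lemma 5 gives $G_nr^k_n\rightsquigarrow Gr^k$.

Since $(g-g_k)^+\le|g-\gamma|$ and $f\le F+a$, Lemma 6 for $L^n$ yields
$$u_n(x_n)\le v_n^k(x_n)+e_n(x_n)+G_nr^k_n(x_n).$$
Letting $n\to\infty$ and using (8), we obtain
$$\limsup_n\big(u_n(x_n)-e_n(x_n)\big)\le v^k(x)+Gr^k(x)\le u(x)+e(x)+\varepsilon+Gr^k(x).$$
Now let $k\to\infty$, using (9), and then let $\varepsilon\to0$. ∎

**Proof of Theorem 1.** Apply Proposition 7 with $F=f$, $a=0$ and $\gamma=(g\wedge\ell)\vee(-\ell)$. It gives
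$$\limsup_n|u_n(x_n)-u(x)|\le\limsup_nP_n\big(|g|1_{\{|g|>\ell\}}\big)(x_n)+P\big(|g|1_{\{|g|>\ell\}}\big)(x).$$
As $\ell\to\infty$, the first term tends to zero by (3), and the second because $P|g|(x)<\infty$. ∎

## 4. Domains of class $C^0$

Theorem 2 reduces to a deterministic fact.

**Lemma 8.** *If $D$ is of class $C^0$ and $K\subset\mathbb R^d$ is compact, then the set*
$$B(K)=\{y\in\mathbb R^d:\ y+K\subset\bar D,\ \ y+K\not\subset D\}$$
*has Lebesgue measure zero.*

*Proof.* In a boundary chart, points of $\partial D$ lie on the graph, and points above the graph lie outside $\bar D$. By compactness, $\partial D$ is therefore a finite union of compact sets $C_j$ for which there are vectors $\eta_j\ne0$ with
$$(C_j+s\eta_j)\cap\bar D=\emptyset\qquad\text{for }0<s\le1.$$
The set $B(K)$ is the union of the closed sets
$$B_j=\{y:\ y+K\subset\bar D,\ \ (y+K)\cap C_j\ne\emptyset\}.$$
If $y\in B_j$ and $0<s\le1$, then $y+s\eta_j+K\not\subset\bar D$, so $y+s\eta_j\notin B_j$. Each line parallel to $\eta_j$ thus meets $B_j$ in an at most countable set. By Fubini's theorem, $m(B_j)=0$. ∎

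**Proof of Theorem 2.** For rational $q>0$, let $K_q$ be the closure of $\{Z_t:0\le t<q\}$. This is a random compact set. The condition $y\in B(K_q)$ is jointly measurable in $y$ and the sample point, because it says that
$$\sup_t\operatorname{dist}(y+Z_t,\bar D)=0=\inf_t\operatorname{dist}(y+Z_t,D^c),$$
with $t$ ranging over the rationals in $[0,q)$. By Lemma 8 and Fubini's theorem, for almost every $y$,
$$\mathbb P\big(y\in B(K_q)\text{ for some rational }q>0\big)=0.$$
If $y\in D$ and $\tau<q<\bar\tau$ for the path $y+Z$, then $y\in B(K_q)$. Hence almost every $y\in D$ belongs to $\Gamma$.

Under (ACP), the process almost surely spends zero time in any given Lebesgue null set. So $G(x,D\setminus\Gamma)=0$ for every $x\in D$, and (7) gives $\Gamma=D$. ∎

**Proof of Corollary 3.** Condition (3) holds because $g$ is bounded. Almost everywhere convergence follows from Theorems 1 and 2 and from (2).

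Under the additional hypotheses, $u_n(x_n)\to u(x)$ whenever $x_n\to x$ in $D$. The same holds along subsequences, by filling in the missing terms with $x$. Given $y_j\to x$ in $D$, choose $n_1<n_2<\cdots$ with $|u_{n_j}(y_j)-u(y_j)|<1/j$. Then $u(y_j)\to u(x)$, so $u$ is continuous.

If convergence were not uniform on some compact subset of $D$, there would be $n_1<n_2<\cdots$ and $y_j\to x\in D$ with $|u_{n_j}(y_j)-u(y_j)|$ bounded away from zero. This is impossible, since both terms tend to $u(x)$. ∎

Without (ACP), "almost everywhere" cannot be improved to "everywhere". Take $D=(-1,1)$, $f=1$ and $g=0$. Let $Z$ be a Poisson process of rate one, and let $Z^n=(1-1/n)Z$ for $n\ge2$. The solutions $u=G1$ and $u_n=G_n1$ satisfy $u(0)=1$ and $u_n(0)=2$.

## 5. Convergence in $L^p$

**Proof of Theorem 4.** Let $a\ge0$ be Borel on $D$, and extend it by zero outside $D$. Since $\tau\le T$,
$$Ga(y)\le\mathbb E\int_0^Ta(y+Z_t)\,dt.$$
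The time $T$ does not depend on $y$. Minkowski's integral inequality and (5) therefore give
$$\|Ga\|_p\le C\|a\|_p,\qquad\text{and likewise}\qquad\|G_na\|_p\le C\|a\|_p, \tag{10}$$
where the norms are those of $L^p(D)$.

For $c\in C(\bar D)$ and $\ell>0$, use Proposition 7 with
$$F=f-f(\cdot,0)+c,\qquad a=|f(\cdot,0)-c|,\qquad\gamma=(g\wedge\ell)\vee(-\ell).$$
By Jensen's inequality,
$$\big\|P_n|g-\gamma|\big\|_p^p\le\int_DP_n\big(|g|^p1_{\{|g|>\ell\}}\big)\,dm,$$
and the same holds for $P$. Fix $\varepsilon>0$. By (4), (10), the integrability of $P(|g|^p)$ and the density of $C(\bar D)$ in $L^p(D)$, we can choose $c$ and $\ell$ so that $\|e\|_p\le\varepsilon$ and $\limsup_n\|e_n\|_p\le\varepsilon$.

Since $m(D\setminus\Gamma)=0$ and the exceptional sets are null, Proposition 7 shows that
$$w_n=\big(|u_n-u|-e_n-e\big)^+\to0\qquad\text{almost everywhere in }D.$$
Lemma 6 with $\varphi=h=0$, together with its sign-reversed version, gives
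$$|u|\le P|g|+G|f(\cdot,0)|\le e+\ell+C\|c\|_\infty\qquad\text{almost everywhere.}$$
The same bound holds for $u_n$ with $e_n$ in place of $e$. Thus $w_n\le2\ell+2C\|c\|_\infty$ almost everywhere, and $\|w_n\|_p\to0$ by bounded convergence. Hence $\limsup_n\|u_n-u\|_p\le2\varepsilon$. ∎

**Remark.** The remaining pointwise result of [KRS], their Proposition 5.6, also follows. There $D$ is of class $C^0$, (ACP) holds and $g$ is bounded. The measures $G(x,\cdot)$ and $G_n(x,\cdot)$ have densities uniformly bounded in $L^q(D)$ for some $q>1$, and $f$ is as in Theorem 4 with $p$ conjugate to $q$. Take $\gamma=g$, and $F,a$ as above. By Hölder's inequality, $e(x)$ and $e_n(x)$ are at most a fixed multiple of $\|f(\cdot,0)-c\|_p$, which can be made arbitrarily small. Theorem 2 and Proposition 7 then give $u_n(x)\to u(x)$ at every $x\in D$ outside the exceptional sets.
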